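\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\hn}{\hat{\mathbf n}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\title{\bf A short proof of Lipschitz stability in the optimal transport metric for a nematic liquid crystal wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns conservative solutions of a variational wave system for the director field of a nematic liquid crystal. Cai, Chen and Shen [SIAM J. Math. Anal. 56 (2024), 5144--5174] showed that the flow is Lipschitz continuous in a Finsler type optimal transport metric. We give a short proof of their theorem. In characteristic coordinates the system is bilinear, and conservation of momentum provides a function that increases along both families of characteristics. With the exponential of this function as a weight, the estimate on tangent vectors follows from the divergence theorem, whatever singularities are present. The Lipschitz constant obtained is at most exponential in the sum of the time and the energy.
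\end{abstract}

\section{Introduction}

We consider the stability of solutions to the variational wave system
\begin{equation}\label{eq}
\partial_{tt}n_i-\partial_x\big(c^2\,\partial_xn_i\big)
=\big(-|\bn_t|^2+(2c^2-\zeta_i)|\bn_x|^2\big)n_i,\qquad i=1,2,3,
\end{equation}
for a unit vector $\bn=(n_1,n_2,n_3)(t,x)$, $x\in\R$. Here
\[
c=c(n_1)=\sqrt{\alpha+(\gamma-\alpha)n_1^2},\qquad \zeta_1=\gamma,\quad \zeta_2=\zeta_3=\alpha,
\]
with positive constants $\alpha\ne\gamma$. Thus $c_0\le c\le c_1$ for two positive constants $c_0,c_1$. The initial data $(\bn,\bn_t)|_{t=0}=(\bn_0,\bv_0)$ satisfy
\begin{equation}\label{data}
\bn_0-\bn_\infty\in H^1(\R),\qquad \bv_0\in L^2(\R),\qquad |\bn_0|=1,\qquad \bn_0\cdot\bv_0=0,
\end{equation}
where $\bn_\infty$ is a fixed unit vector. (A constant has to be subtracted in the customary hypothesis $\bn_0\in H^1$, because $|\bn_0|=1$.) Their energy is $\int(|\bv_0|^2+c^2|\bn_0'|^2)\,dx$.

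System \eqref{eq} is the Euler--Lagrange system of $\iint(|\bn_t|^2-c^2|\bn_x|^2)\,dx\,dt$ for maps into the sphere. It describes plane orientation waves in a nematic liquid crystal when viscosity is neglected. In the Oseen--Frank energy, the splay and twist constants both equal $\alpha$, and the bend constant is $\gamma$; see \cite{CZZ,CZ}. Directors of the form $(\cos u,\sin u,0)$ lead to the scalar equation
\begin{equation}\label{scalar}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,
\end{equation}
whose smooth solutions can form cusps in finite time \cite{GHZ}.

Global conservative solutions of \eqref{scalar} were constructed by Bressan and Zheng \cite{BZ} and by Holden and Raynaud \cite{HR}. Their flow is not Lipschitz continuous in $H^1\times L^2$. Bressan and Chen \cite{BC} found a Finsler type transport metric in which it is, relying on their generic regularity theory \cite{BCg}. Their method has since been applied to more general wave equations \cite{CCS0} and to the Euler equations up to the first singularity \cite{CHS}.

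For the system \eqref{eq}, the metric and the Lipschitz estimate are due to Cai, Chen and Shen \cite{CCS}. Their proof differentiates six functionals along smooth solutions. It closes the estimate through several cancellations, two interaction potentials and a hierarchy of small coefficients. The estimate is then carried across generic singularities as in \cite{BC}. Our purpose is to replace these steps by one pointwise inequality, which is valid at singular points as well.

\subsection{Known results on existence and uniqueness}

In a conservative solution, the densities $|\bn_t\pm c\,\bn_x|^2$ are the absolutely continuous parts of two positive measures whose combined mass is constant in time. The full definition is in \cite{CCD}. We use these solutions only through the following facts.

\begin{Theorem}[\cite{CZZ,CCD,CZ}]\label{known}
For all data \eqref{data}, system \eqref{eq} has a unique global conservative weak solution. It is locally H\"older continuous. Moreover:
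\begin{itemize}
\item[\rm(i)] For smooth data, its graph is $\{(t,x,\bn)(X,Y):(X,Y)\in\R^2\}$, where $(t,x,\bn)$ is given by the semilinear system \eqref{sys} below with the boundary values \eqref{bv}.
\item[\rm(ii)] If a sequence of data converges in $H^1\times L^2$, then the solutions converge locally uniformly in $\{t>0\}$ to the solution with the limiting data.
\end{itemize}
\end{Theorem}

Existence and (i) are from \cite{CZZ}, uniqueness is from \cite{CCD}, and (ii) is \cite[Theorem 1.3]{CZ} with zero damping. Solutions are extended to $t<0$ by time reversal.

\subsection{Main result}

We write $d_\tau(\bn,\hn)$ for the transport distance between two solutions at time $\tau$, given in Definition \ref{defweak}. It is built from the Finsler norm of \cite{CCS}, which contains six coefficients $\kappa_0,\dots,\kappa_5$.

\begin{Theorem}\label{main}
Let $\kappa_0,\dots,\kappa_5$ be any positive numbers. There is a constant $K$, depending only on them and on $\alpha,\gamma$, such that for all $T,E>0$ and any two conservative solutions with data \eqref{data} of energy at most $E$,
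\begin{equation}\label{lip}
d_\tau(\bn,\hn)\le Ke^{K(T+E)}\,d_0(\bn,\hn),\qquad 0\le\tau\le T.
\end{equation}
This holds whether the distance is computed with all regular paths or, as in \cite{CCS}, only with paths having generic singularities.
\end{Theorem}

This is \cite[Theorem 1.3]{CCS}, with an explicit constant and no condition on the $\kappa_j$. One point of interpretation should be stated. In \cite{CCS} the distance between general solutions is defined as a limit along smooth approximations of the data in $H^1\times L^2$. That limit depends on the approximations, since the distance dominates the $L^1$ distance \cite[Proposition 5.2]{CCS}: consider a bump of height $1/k$ and width $k$. We use an upper limit and prove \eqref{lip} for \emph{every} choice of approximations. This covers all cases in which the limits of \cite{CCS} exist.

Section \ref{setup} introduces the bilinear system and the weight. Section \ref{tangent} proves the estimate on tangent vectors, and Section \ref{paths} integrates it along paths. Section \ref{distance} proves Theorem \ref{main} and then compares the distance with more familiar ones. The appendix is needed only if the paths are required to have generic singularities.

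Throughout, $K$ and the constants in $O(\cdot)$ depend only on $\alpha,\gamma$ and the $\kappa_j$. The letter $C$ denotes a constant of the form $Ke^{K(T+E)}$. Both $K$ and $C$ may change from line to line.

\section{Setup in characteristic coordinates and main ideas}\label{setup}

The proof uses two structures: a bilinear form of the equations, and a potential for the momentum. For the scalar equation \eqref{scalar}, both appear in the existence theory of Holden and Raynaud \cite{HR}. The plan of estimating in Lagrangian variables and minimizing over labels afterwards is familiar from first order equations; see \cite{BHR}.

\paragraph{1. The system is bilinear.}
Let $\bR=\bn_t+c\,\bn_x$ and $\bS=\bn_t-c\,\bn_x$, and put
\[
\rho=(1,\bR,|\bR|^2),\qquad \sigma=(1,\bS,|\bS|^2).
\]
For smooth solutions, the equations for $\bR,\bS$ and the balance laws for their squares read
\[
\rho_t-(c\rho)_x=\cQ(\rho,\sigma),\qquad \sigma_t+(c\sigma)_x=\cQ(\sigma,\rho).
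\]
Here $\cQ=(\cQ_0,\dots,\cQ_4)$ is the bilinear map given on $U=(a,\bA,r)$ and $V=(b,\bB,s)$ by
\begin{equation}\label{Q}
\begin{aligned}
\cQ_0&=\frac{c'}{2c}(aB_1-bA_1),\qquad\qquad \cQ_4=\frac{c'}{2c}(rB_1-sA_1),\\
\cQ_i&=\frac{c'}{2c}(A_iB_1-B_iA_1)
+\frac{n_i}{4c^2}\Big[(c^2-\zeta_i)(rb+as)-2(3c^2-\zeta_i)\bA\cdot\bB\Big],\quad i=1,2,3.
\end{aligned}
\end{equation}
Let $X$ and $Y$ label the backward and forward characteristics. Define $U,V$ by $U\,dX=\rho\,(c\,dt+dx)$ and $V\,dY=\sigma\,(c\,dt-dx)$. Then $Z=(t,x,\bn,U,V)$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
(t,x,\bn)_X&=\frac1{2c}(a,\,ca,\,\bA),&\qquad U_Y&=\frac1{2c}\cQ(U,V),\\
(t,x,\bn)_Y&=\frac1{2c}(b,\,-cb,\,\bB),&\qquad V_X&=\frac1{2c}\cQ(V,U),
\end{aligned}
\end{equation}
together with the constraints
\begin{equation}\label{con}
\begin{gathered}
|\bn|=1,\qquad \bn\cdot\bA=\bn\cdot\bB=0,\qquad ar=|\bA|^2,\qquad bs=|\bB|^2,\\
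p:=a+r>0,\qquad q:=b+s>0.
\end{gathered}
\end{equation}
In particular $a,r,b,s\ge0$, $U=O(p)$ and $V=O(q)$. This is the semilinear system of \cite{CZZ,CCS}. In the notation of \cite{CCS},
\[
U=p\,(h_1,\mathbf L,1-h_1),\qquad V=q\,(h_2,\mathbf m,1-h_2).
\]
Singularities of $\bn(t,x)$ occur where $a$ or $b$ vanishes. Smooth initial data correspond to the boundary values
\begin{equation}\label{bv}
Z(\xi,-\xi)=\big(0,\ \xi,\ \bn_0(\xi),\ \rho(0,\xi),\ \sigma(0,\xi)\big).
\end{equation}

\paragraph{2. Momentum provides a weight.}
The equations for $\bn,U,V$ give
\begin{equation}\label{closed}
r_Y+s_X=0,\qquad \Big(\frac rc\Big)_Y=-\frac{c'}{4c^3}(rB_1+sA_1)=\Big(\frac sc\Big)_X,
\end{equation}
and the same identities with $(a,b)$ in place of $(r,s)$. For a solution on $\R^2$ there are therefore functions $\mu$ and $\phi$ with
\begin{equation}\label{pot}
d\mu=r\,dX-s\,dY,\qquad d\phi=\frac{p\,dX+q\,dY}{c}.
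\end{equation}
The functions $\mu$ and $\phi-2t$ are potentials for the energy and the momentum. We call $\frac12(\sup\mu-\inf\mu)$ the \emph{energy} of $Z$.

Since $d(\phi-2t)=(r\,dX+s\,dY)/c$, the increment of $\phi-2t$ along a horizontal or vertical segment is at most $c_0^{-1}$ times that of $\mu$, in absolute value. Any two points are joined by two such segments. Hence, if the energy is at most $E$,
\begin{equation}\label{osc}
\mathop{\rm osc}_{\{|t|\le T\}}\phi\ \le\ 4T+4E/c_0 .
\end{equation}
Thus $\phi$ has bounded oscillation on time strips, although it grows at rates comparable to $p$ and $q$. These are the sizes of the coefficients in the linearization of \eqref{sys}, so an exponential of $\phi$ will absorb all source terms.

\medskip
We complete the setup by recalling how \eqref{sys} is solved. The argument is that of \cite{BZ,CZZ}.

\begin{Lemma}\label{exist}
Let smooth values of $Z$ be given on a line $\xi\mapsto(X_0+\xi,Y_0-\xi)$. Assume that they satisfy \eqref{con} and
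\begin{equation}\label{comp}
\frac{d}{d\xi}(t,x,\bn)=\frac1{2c}\big(a-b,\ c(a+b),\ \bA-\bB\big).
\end{equation}
Then they extend to a unique smooth solution of \eqref{sys}--\eqref{con} on $\R^2$, which depends smoothly on parameters. In a triangle bounded by this line and two coordinate lines, the solution is determined by its values on the hypotenuse.
\end{Lemma}

\begin{proof}
With $\bA=2c\,\bn_X$ and $\bB=2c\,\bn_Y$, the equations for $\bA_Y$ and $\bB_X$ both become
\[
\partial_{XY}n_i+(\bn_X\cdot\bn_Y)n_i=\frac{(c^2-\zeta_i)n_i}{16c^4}(rb+as-2\bA\cdot\bB)-\frac{c'}{8c^3}(A_iB_1+B_iA_1).
\]
Picard iteration solves this equation together with those for $a,r,b,s$. It gives the stated uniqueness and smoothness as long as $\bn$ stays on the sphere and $U,V$ stay bounded. Then $t,x$ are found by integration, using \eqref{closed} for $(a,b)$.

We have $\sum_i(c^2-\zeta_i)n_i^2=(c^2-\alpha)(|\bn|^2-1)$. So $|\bn|^2-1$ solves a homogeneous linear wave equation with zero Cauchy data, and it vanishes. It follows that $\bn\cdot\bA=\bn\cdot\bB=0$ and
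\[
(ar-|\bA|^2)_Y=\frac{c'B_1}{2c^2}(ar-|\bA|^2).
\]
Hence $ar=|\bA|^2$, and likewise $bs=|\bB|^2$. Finally $p_Y=-q_X=O(|pq|)$. Thus $p,q$ stay positive, and $\int p\,dX+\int q\,dY$ over the legs of a triangle equals $\int(p+q)\,d\xi$ over its hypotenuse. Since $(\log p)_Y=O(q)$ and $(\log q)_X=O(p)$, this bounds $p,q$ on every triangle.
\end{proof}

A \emph{Cauchy curve} is a graph $X+Y=\psi(X-Y)$, with $\psi$ $1$-Lipschitz, that meets every horizontal and every vertical line. Along it $X$ is nondecreasing and $Y$ is nonincreasing. It may contain horizontal and vertical segments. Both $x$ and $\mu$ are nondecreasing in $X$ and nonincreasing in $Y$, so they tend to their infima and suprema at the two ends of a Cauchy curve. In particular, the energy equals $\frac12\int(r\,|dX|+s\,|dY|)$ along any Cauchy curve.

\begin{Definition}
A \emph{regular solution} is a smooth solution $Z$ of \eqref{sys}--\eqref{con} on $\R^2$, of finite energy, such that $x$ takes all real values and $t$ is bounded on some Cauchy curve.
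\end{Definition}

Nothing is assumed about the zeros of $a$ and $b$. Smooth data \eqref{data} give, through \eqref{bv}, a regular solution with the same energy.

For a regular solution, $t$ runs monotonically from $-\infty$ to $+\infty$ on every coordinate line. Indeed, let $|t|\le M$ on a Cauchy curve, let $P$ lie above it, and let $P_1,P_2$ be points of the curve directly to the left of $P$ and directly below $P$. By \eqref{sys},
\[
x(P_2)-x(P_1)\le2c_1\big(t(P)+M\big).
\]
The left side tends to $+\infty$ as $P$ moves right or up. The argument below the curve is the same. Consequently, for each $\tau$,
\[
\Lambda_\tau:=\partial\{(X,Y):t(X,Y)<\tau\}
\]
is a Cauchy curve on which $t=\tau$. It is the whole level set unless $a=b=0$ on a rectangle, which the generic conditions of \cite{CCS} exclude.

\section{The norm of tangent vectors for regular solutions}\label{tangent}

Let $Z^\lambda$ be a smooth family of regular solutions of energy at most $E$. A dot denotes $\partial_\lambda$ at fixed $(X,Y)$. The shifts of the backward and forward characteristics are
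\[
w=\dot x+c\,\dot t,\qquad z=\dot x-c\,\dot t .
\]
With $\iota=(1,\mathbf 0,0)$, set
\[
\Phi=\dot U-\dot t\,\cQ(U,\iota),\qquad \Psi=\dot V-\dot t\,\cQ(V,\iota).
\]
In components,
\[
\Phi_0=\dot a+\frac{c'}{2c}A_1\dot t,\qquad
\Phi_i=\dot A_i-\frac{(c^2-\zeta_i)n_i}{4c^2}\,r\,\dot t\quad(i=1,2,3),\qquad
\Phi_4=\dot r .
\]
These are the quantities in $J_3^-,J_4^-,J_5^-$ of \cite[Section 4.2]{CCS}. The norm defined there is
\begin{equation}\label{norm}
\|\dot Z\|_\tau=\int_{\Lambda_\tau}\big(J^-\mathcal V^-|dX|+J^+\mathcal V^+|dY|\big),
\end{equation}
where
\[
J^-=(\kappa_0a+\kappa_1p)|w|+\kappa_2\,p\sum_{i=1}^3|\dot n_i|+\kappa_3|\Phi_0|+\kappa_4\sum_{i=1}^3|\Phi_i|+\kappa_5|\Phi_4|,
\]
and $J^+$ is the same expression with $(b,q,z,\Psi)$ in place of $(a,p,w,\Phi)$. The interaction potentials are $\mathcal V^-=1+\int s\,|dY|$ and $\mathcal V^+=1+\int r\,|dX|$, integrated over the parts of $\Lambda_\tau$ before and after the given point, respectively. We need only the bounds $1\le\mathcal V^\pm\le1+2E$.

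For a Cauchy curve $\Lambda$, put
\[
G=(pw,\ p\dot\bn,\ \Phi),\qquad H=(qz,\ q\dot\bn,\ \Psi),\qquad
\cN(\Lambda)=\int_\Lambda\big(|G|\,|dX|+|H|\,|dY|\big).
\]
Since $0\le a\le p$ and $0\le b\le q$,
\begin{equation}\label{equiv}
K^{-1}\cN(\Lambda_\tau)\le\|\dot Z\|_\tau\le K(1+E)\,\cN(\Lambda_\tau).
\end{equation}
The main estimate of the paper is the following.

\begin{Lemma}\label{key}
For any two Cauchy curves $\Lambda,\Lambda'$ in $\{|t|\le T\}$, we have $\cN(\Lambda')\le C\cN(\Lambda)$. In particular, $\|\dot Z\|_{\tau'}\le C\|\dot Z\|_\tau$ for all $\tau,\tau'\in[-T,T]$.
\end{Lemma}

\begin{proof}
Let $W=(t,x,\bn)$ and
\[
D=pq\,|\dot W|+q\,|\dot U|+p\,|\dot V| .
\]
The coefficients of \eqref{sys} are smooth functions of $\bn$, and $\cQ$ is bilinear. Differentiation in $\lambda$ therefore gives $\dot U_Y=O(D)$ and $p\,\dot W_Y=O(D)$. Each component of $G$ is a sum of terms of the form $\dot U_j$ or $f(\bn)U_j\dot W_k$, with $f$ smooth. Since $\bn_Y=O(q)$ and $U_Y=O(pq)$, the product rule gives $G_Y=O(D)$. By symmetry, $H_X=O(D)$.

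Conversely, $\dot x=(w+z)/2$ and $\dot t=(w-z)/(2c)$, so that $pq|\dot W|=O(q|G|+p|H|)$. Also $q\dot U=q\Phi+O(pq|\dot t|)$ and $p\dot V=p\Psi+O(pq|\dot t|)$. Hence $D=O(q|G|+p|H|)$. By \eqref{pot}, there is a constant $K_0=K_0(\alpha,\gamma)$ such that
\[
|G_Y|+|H_X|\le K_0\big(\phi_Y|G|+\phi_X|H|\big).
\]
The functions $|G|,|H|$ are locally Lipschitz, and we obtain, almost everywhere,
\begin{equation}\label{div}
\big(e^{-K_0\phi}|H|\big)_X+\big(e^{-K_0\phi}|G|\big)_Y\ \le\ 0\ \le\ \big(e^{K_0\phi}|H|\big)_X+\big(e^{K_0\phi}|G|\big)_Y .
\end{equation}

Suppose that $\Lambda'$ lies above $\Lambda$. Integrate the first inequality over the part of the region between the curves where $X,Y<M$. This set is bounded, and the outward flux through its sides $X=M$ and $Y=M$ is nonnegative. Letting $M\to\infty$ gives
\[
\int_{\Lambda'}e^{-K_0\phi}\big(|G|\,|dX|+|H|\,|dY|\big)\le\int_{\Lambda}e^{-K_0\phi}\big(|G|\,|dX|+|H|\,|dY|\big).
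\]
By \eqref{osc}, $\cN(\Lambda')\le C\cN(\Lambda)$. In the same way, the second inequality in \eqref{div}, integrated over the part where $X,Y>-M$, gives $\cN(\Lambda)\le C\cN(\Lambda')$. If the curves cross, compare each with $\Lambda_{-T}$, which lies below both. The last assertion follows from \eqref{equiv}.
\end{proof}

\section{Length of regular paths}\label{paths}

Fix $E>0$. The \emph{graph} of a map $Z$ is the set $\{(t,x,\bn)(X,Y):(X,Y)\in\R^2\}$.

\begin{Definition}\label{defpath}
An \emph{arc} is a continuous map $(X,Y,\lambda)\mapsto Z^\lambda(X,Y)$ on $\R^2\times[0,1]$ which, for $0<\lambda<1$, is a smooth family of regular solutions of energy at most $E$. Its length at time $\tau$ is $\int_0^1\|\dot Z^\lambda\|_\tau\,d\lambda$. A \emph{regular path} $\Gamma$ is a finite sequence of arcs, each starting with the graph with which the previous one ends. Its length $\|\Gamma\|_\tau$ is the sum of their lengths.
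\end{Definition}

The integrand is measurable, because the function $\psi$ describing $\Lambda_\tau$ is lower semicontinuous in $(X-Y,\lambda)$.

\begin{Theorem}\label{length}
Every regular path satisfies $\|\Gamma\|_{\tau'}\le C\|\Gamma\|_\tau$ for all $\tau,\tau'\in[-T,T]$.
\end{Theorem}

\begin{proof}
Integrate Lemma \ref{key} in $\lambda$ and sum over the arcs.
\end{proof}

The piecewise regular paths of \cite[Definition 4.2]{CCS} are regular paths with two further properties. Consecutive arcs match as maps, not only as graphs. Also, the members with $0<\lambda<1$ have only generic singularities at the times considered, in the sense recalled in Appendix \ref{app}. We call such paths \emph{generic}.

\section{The geodesic distance for general weak solutions}\label{distance}

Let $\mathcal S_E$ be the set of data \eqref{data} of energy at most $E$ with $\bn_0-\bn_\infty,\ \bv_0\in C_c^\infty$. Every datum of energy at most $E$ is an $H^1\times L^2$ limit of data in $\mathcal S_E$. To see this, cut off and mollify $\bn_0-\bn_\infty$ and $\bv_0$, and restore the constraints with the map
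\[
\Pi(\mathbf y,\bv)=\big(\pi(\mathbf y),\,D\pi(\mathbf y)\bv\big),\qquad \pi(\mathbf y)=\mathbf y/|\mathbf y| .
\]
Then remove any excess energy by a dilation
\begin{equation}\label{dil}
(\bn_0,\bv_0)\mapsto\big(\bn_0(x/\beta),\ \beta^{-1}\bv_0(x/\beta)\big)
\end{equation}
with $\beta$ close to $1$, which divides the energy by $\beta$. If $(\bn_0-\bn_\infty,\bv_0)\in W^{1,1}\times L^1$, these approximations converge in that norm too.

\begin{Definition}\label{defsmooth}
For solutions $\bn,\hn$ with data in $\mathcal S_E$, let $\delta_\tau(\bn,\hn)$ be the infimum of $\|\Gamma\|_\tau$ over all regular paths from the graph of $\bn$ to the graph of $\hn$. Let $\delta^{\rm g}_\tau(\bn,\hn)$ be the infimum over the generic ones.
\end{Definition}

Both infima include the minimization over relabelings of $X$ and $Y$ in \cite[Definition 4.3]{CCS}. The second is the geodesic distance of \cite[Definition 5.1]{CCS}.

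\begin{Definition}\label{defweak}
To each datum \eqref{data} of energy at most $E$, assign any sequence in $\mathcal S_E$ converging to it in $H^1\times L^2$. If $\bn$ is the solution with this datum, let $\bn^k$ be the solutions with the approximating data. Set
\[
d_\tau(\bn,\hn)=\limsup_{k\to\infty}\ \delta_\tau(\bn^k,\hn^k)\ \in[0,\infty].
\]
The version with generic paths is obtained by using $\delta_\tau^{\rm g}$ in place of $\delta_\tau$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{main}]
Taking the infimum over paths in Theorem \ref{length} gives $\delta_\tau\le C\delta_0$. For the version with generic paths, take a path $\Gamma$ admitted in $\delta^{\rm g}_0$ and apply Lemma \ref{generic} to each of its arcs. The new path has the same ends, is generic at all times, and has length at most $C(\|\Gamma\|_0+\varepsilon)$ at time $\tau$, with $\varepsilon>0$ arbitrary. Hence $\delta^{\rm g}_\tau\le C\delta^{\rm g}_0$. Apply these inequalities to $\bn^k,\hn^k$ and let $k\to\infty$.
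\end{proof}

The two remaining propositions are not used in the Lipschitz estimate. They show that $d_\tau$ is a distance, and that it is finite and canonically defined on integrable data. For the latter we follow \cite[Proposition 5.1]{CCS} in choosing zero shifts.

\begin{Proposition}[Comparison with Sobolev norms]
The function $\delta_\tau$ is finite. Suppose that two data have energy less than $E$ and that their approximations also converge in $W^{1,1}\times L^1$. Then $\lim_k\delta_\tau(\bn^k,\hn^k)$ exists, is finite, and is the same for all such approximations.
\end{Proposition}

\begin{proof}
A smooth family in $\mathcal S_E$ with a common compact support gives an arc, through \eqref{bv} and Lemma \ref{exist}. On $\Lambda_0=\{X+Y=0\}$ we have $\dot t=\dot x=0$, so
\begin{equation}\label{vertical}
\|\dot Z\|_0\le C\int\Big[(1+|\bR|^2+|\bS|^2)|\dot\bn|+(1+|\bR|)|\dot\bR|+(1+|\bS|)|\dot\bS|\Big]dx .
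\end{equation}
Such an arc has finite length. As the sphere is simply connected, any two data in $\mathcal S_E$ are joined by a smooth family with a common compact support. A large dilation \eqref{dil} brings its energy below $E$, and the dilations themselves join the given data to the ends of the new family. Thus $\delta_\tau\le C\delta_0<\infty$.

Now let $u=(\bn_0,\bv_0)$ and $\hat u=(\hn_0,\hat\bv_0)$ in $\mathcal S_E$ be sufficiently close in $H^1\times L^2$ to a datum of energy less than $E$. Then the family $\Pi((1-\lambda)u+\lambda\hat u)$ stays in $\mathcal S_E$. With $g=|\bn_0'|+|\hn_0'|+|\bv_0|+|\hat\bv_0|$, the integrand in \eqref{vertical} is at most
\[
K(1+g)^2|\bn_0-\hn_0|+K(1+g)\big(|\bn_0'-\hn_0'|+|\bv_0-\hat\bv_0|\big).
\]
Since $\|g\|_{L^2}^2\le KE$ and $H^1\subset L^\infty$, we get
\[
\delta_\tau(\bn,\hn)\le C\delta_0(\bn,\hn)\le C\big(\|u-\hat u\|_{H^1\times L^2}+\|u-\hat u\|_{W^{1,1}\times L^1}\big).
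\]
By concatenation, $\delta_\tau$ satisfies the triangle inequality. The approximating sequences are therefore Cauchy for $\delta_\tau$, and two sequences approximating the same datum are equivalent.
\end{proof}

\begin{Proposition}[Comparison with the distance between graphs]
There is a constant $C$ with the following property. If $\bn,\hn$ have data in $\mathcal S_E$, $|\tau|\le T$ and $C\delta_\tau(\bn,\hn)<1$, then every point of the graph of $\bn$ with $|t|\le T$ lies within distance $C\delta_\tau(\bn,\hn)$ of the graph of $\hn$. Consequently, for every assignment in Definition \ref{defweak}, $d_\tau$ is a metric with values in $[0,\infty]$.
\end{Proposition}

\begin{proof}
We first show that, in the setting of Section \ref{tangent},
\begin{equation}\label{sup}
|\dot t|+|\dot x|+|\dot\bn|\le C\|\dot Z\|_\tau\qquad\text{on }\{|t|\le T\}.
\end{equation}
Given a point $P$ of this strip, let $I$ be a horizontal segment through $P$ from $\Lambda_{-T-1}$ to $\Lambda_{T+1}$. Together with one half of each of these curves, $I$ forms a Cauchy curve. Hence $\int_I|G|\,dX\le C\|\dot Z\|_\tau$ by Lemma \ref{key}. By \eqref{sys} and \eqref{osc}, $4c_0\le\int_Ip\,dX\le C$. Every smooth $f$ thus satisfies
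\[
|f(P)|\le K\int_I\big(p|f|+|f_X|\big)\,dX .
\]
Since $w_X=\Phi_0-\frac{c'}{2c}a\dot n_1=O(|G|)$, this bounds $w$. Vertical segments bound $z$ in the same way. So $\dot t$ and $\dot x$ satisfy \eqref{sup}, on the strip $\{|t|\le T+1\}$ as well. Finally $\dot\bn_X=O(|G|+p|\dot t|)$, which bounds $\dot\bn$.

Now follow a point of the graph along a path, keeping $(X,Y)$ fixed on each arc. By \eqref{sup} with $T+1$ in place of $T$, its speed is at most $C\|\dot Z^\lambda\|_\tau$ as long as $|t|\le T+1$. If $C\|\Gamma\|_\tau<1$, it never leaves this strip. This proves the first assertion.

Symmetry and the triangle inequality pass from $\delta_\tau$ to $d_\tau$, and $d_\tau(\bn,\bn)=0$. Suppose that $d_\tau(\bn,\hn)=0$. For each $(t,x)$ with $t>0$, the first assertion gives points $(t_k,x_k)\to(t,x)$ with $\bn^k(t,x)-\hn^k(t_k,x_k)\to0$. By Theorem \ref{known}(ii), $\bn=\hn$.
\end{proof}

\appendix
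\section{Paths with generic singularities}\label{app}

The generic conditions of \cite[Definition 4.1]{CCS} are
\begin{gather*}
h_1=0,\ \mathbf L_X=0\ \Rightarrow\ \mathbf L_Y\ne0,\ \mathbf L_{XX}\ne0;\qquad
h_2=0,\ \mathbf m_Y=0\ \Rightarrow\ \mathbf m_X\ne0,\ \mathbf m_{YY}\ne0;\\
h_1=h_2=0\ \Rightarrow\ \mathbf L_X\ne0,\ \mathbf m_Y\ne0 .
\end{gather*}
Where $a=0$ we have $\bA=0$ and $\bA_X=p\,\mathbf L_X$, and similarly for $b$. All three conditions therefore follow from
\begin{equation}\label{gen}
a+|\bA_X|>0,\qquad b+|\bB_Y|>0 .
\end{equation}
Because the sphere is two-dimensional, the failure of either inequality imposes four conditions on the three variables $(X,Y,\lambda)$. A dimension count will thus suffice. The device of perturbing the data on a line $X+Y=\text{const}$ is taken from \cite{BCg}.

\begin{Lemma}\label{generic}
Let $\Gamma=(Z^\lambda)$ be an arc and let $\varepsilon>0$. There is an arc $\tilde\Gamma$ with the same end maps $Z^0,Z^1$ which satisfies \eqref{gen} on $\R^2\times(0,1)$, and for which $\|\tilde\Gamma\|_\tau\le C(\|\Gamma\|_0+\varepsilon)$ when $|\tau|\le T$.
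\end{Lemma}

\begin{proof}
We use deformations of the arc that depend smoothly on a small parameter $\theta$ and are trivial at $\theta=0$. Call a deformation \emph{local} if it preserves the energy of each member, changes nothing for $\lambda$ near $0$ and $1$, and changes nothing in the quadrants $\{X\ge M,\,Y\le-M\}$ and $\{X\le-M,\,Y\ge M\}$ for some $M$. Every Cauchy curve ends in these quadrants, so the deformed solutions are still regular.

\smallskip\noindent
\textbf{Step 1.} Suppose that $a=0$ at $(P_0,\lambda_0)$, with $0<\lambda_0<1$. We construct a local deformation for which $\partial_\theta(\bA,\bA_X)$ has rank $4$ at this point.

Since $t\to\infty$ along coordinate lines, there is a point $P_1$ strictly below and to the right of $P_0$ with $a>0$. Likewise there is a point $P_2$ strictly above and to the left with $b>0$. System \eqref{sys} is invariant under increasing diffeomorphisms of the $Y$-axis, with $V$ transforming as a density. After such a relabeling, undone at the end of this step, the three points lie on the line $\xi\mapsto P_0+(\xi,-\xi)$. For $\lambda$ near $\lambda_0$, we change the data on this line twice, keeping $\bn$ and $\bA-\bB$ fixed.

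First, let $\theta=(\theta',\theta'')$ be a pair of vectors in the plane orthogonal to $\bn^{\lambda_0}(P_0)$. Add to both $\bA$ and $\bB$ the orthogonal projection of $\chi(\xi)(\theta'+\xi\theta'')$ onto $\bn^\perp$. Here $\chi$ is a cutoff equal to $1$ near $0$. Its support is so small that $r$ and one of $b,s$ are positive on it. On this support, redefine $a$ and the other of $b,s$ by $ar=|\bA|^2$ and $bs=|\bB|^2$.

Second, replace $(a,r,b,s)$ by $(e^fa,\,e^{-f}r,\,e^gb,\,e^{-g}s)$, where $f,g\in C_c^\infty(\R\setminus\{0\})$. This preserves \eqref{con}. We want the total changes of the three functions
\[
(a-b)/c,\qquad a+b,\qquad r+s
\]
to have zero integral. At $\theta=0$, $\lambda=\lambda_0$, $f=g=0$, the differentials of these three integrals with respect to $(f,g)$ are linearly independent. Indeed, a relation with coefficients $\nu_1,\nu_2,\nu_3$ means that
\[
(\nu_2+\nu_1/c)\,a=\nu_3\,r,\qquad (\nu_2-\nu_1/c)\,b=\nu_3\,s
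\]
on the whole line. Evaluation at $P_0$ gives $\nu_3=0$. Evaluation at $P_1$ and $P_2$ then gives $\nu_1=\nu_2=0$. The implicit function theorem yields the required $(f,g)$ in a fixed three-dimensional space, smooth in $(\lambda,\theta)$ and zero for $\theta=0$.

Now recover $t,x$ from \eqref{comp}. The energy is unchanged, and so are the data outside a compact interval. Solve by Lemma \ref{exist}, and multiply $\theta$ by a cutoff in $\lambda$ equal to $1$ near $\lambda_0$. The result is a local deformation. At $(P_0,\lambda_0)$ we have $\bA=\theta'$, while $\bA_X=d\bA/d\xi+\bA_Y$ equals $\theta''$ plus a function of $\theta'$. So the rank is $4$. The construction at a zero of $b$ is symmetric.

\smallskip\noindent
\textbf{Step 2.} Let $\Sigma\subset\R^2\times(0,1)$ be compact. The rank condition is open, and Step 1 also applies in the presence of additional small parameters. Composing finitely many of these deformations, we obtain a local deformation with $\theta\in\R^N$ such that $\partial_\theta(\bA,\bA_X)$ has rank at least $4$ on $(\Sigma\cap\{a=0\})\times\{0\}$.

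Near this compact set, the zeros of $(\bA,\bA_X)$ in the variables $(X,Y,\lambda,\theta)$ lie in finitely many submanifolds of dimension $3+N-4<N$. Their projections to $\R^N$ have measure zero. On the rest of $\Sigma$ we have $a>0$ for small $\theta$. We treat the zeros of $b$ at the same time. Hence \eqref{gen} holds on $\Sigma$ for almost every small $\theta$.

\smallskip\noindent
\textbf{Step 3.} Let $\Lambda^\lambda$ be the curve $\Lambda_0$ of the original solution $Z^\lambda$. These curves stay fixed from now on. Recall that $t^\lambda$ is continuous in $\lambda$ and runs monotonically from $-\infty$ to $+\infty$ on coordinate lines. Hence, for $\lambda$ in a compact subset of $(0,1)$, the parts of the curves $\Lambda^\lambda$ outside the two quadrants lie in a bounded set. A local deformation affects the curves only there.

Exhaust $\R^2\times(0,1)$ by compact sets $\Sigma_1\subset\Sigma_2\subset\cdots$ and apply Step 2 to them in turn. At stage $j$, take $\theta$ so small that:
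\begin{itemize}
\item $(Z,\log p,\log q)$ changes by less than $2^{-j}$ in $C^j([-j,j]^2\times[0,1])$;
\item $t$ and $x$ change by less than $2^{-j}$ on the curves $\Lambda^\lambda$, and $\int_0^1\cN(\Lambda^\lambda)\,d\lambda$ increases by at most $2^{-j}\varepsilon$;
\item if $j\ge2$, the two functions in \eqref{gen} remain at least $1-2^{-j}$ times their previous values on $\Sigma_{j-1}$.
\end{itemize}
The limit is continuous, has the same end maps, and for $0<\lambda<1$ is a smooth solution of \eqref{sys}--\eqref{con} satisfying \eqref{gen}. Its energy is at most $E$ by Fatou's lemma. Along $\Lambda^\lambda$ we have $|t|\le1$ and $x\to\pm\infty$. So the limit is an arc $\tilde\Gamma$. Denote its functional $\cN$ by $\tilde\cN$. Lemma \ref{key} in the strip $\{|t|\le T+1\}$, together with \eqref{equiv}, gives
\[
\|\tilde\Gamma\|_\tau\le C\int_0^1\tilde\cN(\Lambda^\lambda)\,d\lambda\le C\big(\|\Gamma\|_0+\varepsilon\big).\qedhere
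\]
\end{proof}

\end{document}
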